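\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title[Zeros of $L$-series along graphs of Frobenius]{On the zeros of $L$-series\\ along graphs of Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
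We determine the form of the limiting distribution of the Frobenius eigenvalues over $\FF_r$ of curves, and of abelian varieties over function fields, that are defined by fixed equations in variables $x$ and $x^r$, as $r$ runs over the powers of $q$. The distribution is the sum of a trigonometric polynomial density and finitely many atoms, and the atoms lie at roots of unity times powers of fixed Weil numbers. Earlier results of this kind required a large group of automorphisms, and we require none. We deduce a periodic dichotomy for the sharpness of the Weil bound, and a bound for the growth of Mordell-Weil ranks in constant field extensions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Fix a finite field $\FF_q$ and let $r=q^a$ run over the powers of $q$.

Many well-known curves over finite fields are defined by fixed polynomials in some variables and their $r$-th powers. Examples are the Hermitian curves, the Fermat curves of degree $r-1$ and the Artin-Schreier curves $y^r-y=f(x)$. The elliptic curves of large rank found by Tate and Shafarevich \cite{TS} and by Ulmer \cite{Ulmer} are of the same kind. Each such family is obtained by restricting one fixed object on a product $X\times X$ to the graph of the $r$-th power Frobenius map.

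In these families the genus, or the degree of the conductor, grows like a power of $r$. Maximality and large rank both show up as a concentration of the eigenvalues of Frobenius over $\FF_r$. This raises the problem of describing how these eigenvalues are distributed as $r$ tends to infinity. Since the field and the genus grow together, the problem is covered neither by the equidistribution theorem of Deligne \cite{Deligne} nor by the theory over a fixed field that is due to Tsfasman and Vl\u{a}du\c{t} \cite{TV} and to Serre \cite{Serre}.

It has been solved when a large group of automorphisms cuts the cohomology into pieces of bounded dimension. Artin-Schreier families are dealt with by Deligne's theorem (see \cite{KatzGKM}), Kummer families by Katz \cite{KatzConv}, and families coming from any connected commutative algebraic group by Forey, Fres\'an and Kowalski \cite{FFK}. For Deligne-Lusztig varieties of Coxeter type the eigenvalues were computed by Lusztig \cite{Lusztig}. Rojas-Le\'on and Wan \cite{RW} and Rojas-Le\'on \cite{RL} used such symmetries to improve the Weil bound over $\FF_{r^k}$ by a factor of order $\sqrt r$.

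A general family, such as $y^2=f(x,x^r)$, has no symmetry of this sort. The estimates of Hrushovski \cite{Hrushovski} and of Shuddhodan and Varshavsky \cite{SV} do apply to general equations in $x$ and $x^r$, but they concern the number of solutions when this is finite. For general families of curves we know of no earlier result, and of no conjectural answer.

In this article we solve the problem without any assumption on automorphisms. We prove that the limiting distribution always consists of a trigonometric polynomial density and finitely many atoms, and that the atoms move with $a$ as powers of fixed Weil numbers. In particular, there is never a singular continuous part. The precise statements are Theorem \ref{curves} for curves, Theorem \ref{abelian} for Hasse-Weil-Artin $L$-series and Theorem \ref{general} for sheaves in any dimension.

Two consequences follow. The set of degrees $k$ for which the Weil bound over $\FF_{r^k}$ can be improved by a factor of order $\sqrt r$ is eventually periodic, and for all other large $k$ the order of magnitude of the bound is correct. In addition, all but a negligible part of the Mordell-Weil rank over constant extensions of fixed degree is already present over a single such extension.

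The proof combines integrality with harmonic analysis. For fixed $k$, a sum over $\FF_{r^k}$ is the trace of a cyclic permutation times Frobenius on a cohomology group that does not depend on $r$. This device is familiar from the work of Deligne and Lusztig \cite{DL}, from the partial zeta functions of Wan \cite{Wan}, from \cite{RW} and from the lattice models of Kontsevich \cite{Kontsevich}. We use it to show that the leading coefficients of these sums take only finitely many values as $k$ varies, even though the dimensions of the cohomology groups need not be bounded. These coefficients form the Fourier transform of a single measure on a compact group, and so one can apply the idempotent theorem of Cohen \cite{Cohen} (which for the circle is due to Helson \cite{Helson}).

We do not prove that the eigenvalues which accumulate at an atom lie exactly on it. For this reason we obtain upper bounds for ranks but no lower bounds (see Remark \ref{exact}).

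The results are stated in \S\ref{statements}. In \S\ref{prelim} we prove the facts from harmonic analysis that we need, and in \S\ref{cyclic} the trace formula and the finiteness of the set of leading coefficients. The proofs are completed in \S\ref{proofs}.

\subsection{} We use the following notation throughout.

We write $p$ for the characteristic of $\FF_q$, fix a prime $\ell\ne p$ and identify $\overline{\QQ}_\ell$ with $\CC$. The letter $r$ always stands for $q^a$. We write $F$ for the $q$-th power Frobenius endomorphism of a scheme over $\FF_q$. Cohomology is taken over an algebraic closure of $\FF_q$, and Frobenius elements are geometric.

A Weil $q$-number of weight $w\in\ZZ$ is an algebraic number all of whose conjugates have absolute value $q^{w/2}$. We write $D$ for the group of Weil numbers of weight zero, with the discrete topology. A function of $a$ is \emph{quasi-periodic} if it is a finite $\CC$-linear combination of functions $a\mapsto\beta^a$ with $\beta$ in $D$.

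We write $\TT$ for the unit circle, $dz$ for its Haar probability measure and $\delta_z$ for the unit mass at $z$. For a measure $\mu$ on $\TT$ and an integer $k$ we set $\hat\mu(k):=\int z^k\,d\mu$. Implied constants never depend on $a$.

\section{Statements of the main results}\label{statements}

\subsection{Sequences of finite type}

\begin{definition}\label{ft}
Let $(\mu_a)_a$ be a sequence of real measures on $\TT$, defined for all large $a$ and of bounded total variation. We say that it is \emph{of finite type} if there are an integer $k_0\ge0$, a finite set $J$ and, for each $j$ in $J$, a root of unity $\zeta_j$, an element $\gamma_j$ of $D$ and a quasi-periodic function $u_j$, such that
\begin{equation}\label{ft eq}
\hat\mu_a(k)=\sum_{j\in J}u_j(a)\,(\zeta_j\gamma_j^a)^k+O_k(r^{-1/2})\qquad\text{whenever } |k|>k_0 .
\end{equation}
\end{definition}

Given such data we set
\[
\eta_a:=\sum_{j\in J}u_j(a)\,\delta_{\zeta_j\gamma_j^a},\qquad
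P_a(z):=\sum_{|k|\le k_0}\bigl(\hat\mu_a(k)-\hat\eta_a(k)\bigr)z^{-k},
\]
and $\nu_a:=P_a(z)\,dz+\eta_a$. We refer to the points $\zeta_j\gamma_j^a$ as the \emph{atoms}.

\begin{lemma}\label{meaning}
Let $(\mu_a)_a$ be of finite type.
\begin{itemize}
\item[(i)] The difference $\mu_a-\nu_a$ tends weakly to zero.
\item[(ii)] Every weak limit point of $(\mu_a)_a$ is the sum of at most $|J|$ point masses and a measure whose density is a trigonometric polynomial of degree at most $k_0$.
\item[(iii)] Assume that the measures $\mu_a$ are positive. Let $a$ run through an infinite set, and let $z_a\in\TT$ be points whose distance from the atoms is bounded away from zero. Then $\mu_a(\{z_a\})$ tends to zero.
\end{itemize}
\end{lemma}

\begin{proof}
The measures $\mu_a-\nu_a$ have bounded total variation and each of their Fourier coefficients tends to zero. This proves (i). Claim (ii) follows on passing to a subsequence along which $P_a$, the numbers $u_j(a)$ and the atoms all converge.

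To prove (iii) we may pass to such a subsequence along which $z_a$ also converges, to $z$ say. The limit measure then has no mass at $z$. Hence $\limsup\mu_a(\{z_a\})$ is at most its mass on any closed arc centred at $z$, and this can be made arbitrarily small.
\end{proof}

\subsection{Curves}
Fix polynomials $f_1,\dots,f_s$ in $2N$ variables over $\FF_q$. Let $C_a$ be the reduced closed subscheme of $\mathbb{A}^N$ defined by
\[
f_i(x_1,\dots,x_N,x_1^r,\dots,x_N^r)=0\qquad(1\le i\le s).
\]
Equations that involve $x^{r^2},x^{r^3},\dots$, and inequations, can be put in this form by adding variables.

We assume that $C_a$ is a geometrically irreducible curve for all large $a$. We write $\widetilde C_a$ for its smooth projective model and $g_a$ for its genus, and we fix an integer $m\ge0$ with $g_a=O(r^m)$. Such an integer always exists. For instance, one can take $m=1$ for $y^2=f(x,x^r)$, and $m=2$ for plane curves.

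Let $\alpha_1,\dots,\alpha_{2g_a}$ be the eigenvalues of Frobenius of $\widetilde C_a$ over $\FF_r$, and set
\[
\mu_a:=r^{-m}\sum_{i=1}^{2g_a}\delta_{\alpha_i/\sqrt r}.
\]

\begin{theorem}\label{curves}
The sequence $(\mu_a)_a$ is of finite type. The data in Definition \ref{ft} can be chosen to have the following properties.
\begin{itemize}
\item[(i)] For every Lipschitz function $h$ on $\TT$ one has
\[
\int h\,d\mu_a=\int h\,d\nu_a+O_h\Bigl(\frac{\log a}{a}\Bigr).
\]
\item[(ii)] If $\limsup 2g_a/r^m<\sqrt2$, then each $\gamma_j$ is a root of unity and each $u_j$ is periodic.
\item[(iii)] If $\limsup 2g_a/r^m<1$, then there are no atoms.
\end{itemize}
\end{theorem}

The Weil bound states that the quantity $\Delta(k,a):=\#\widetilde C_a(\FF_{r^k})-r^k-1$ is $O(r^{m+k/2})$.

\begin{corollary}\label{weil}
There are integers $n\ge1$ and $k_0$ and a subset $R$ of $\ZZ/n$ such that, for every $k>k_0$,
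\[
\begin{cases}
\ \limsup_{a}\,|\Delta(k,a)|\,r^{-m-k/2}>0, &\text{if } k \bmod n\in R,\\
\ \Delta(k,a)=O_k(r^{m+(k-1)/2}), &\text{if } k \bmod n\notin R.
\end{cases}
\]
\end{corollary}

\begin{example}
Moving atoms and non-constant densities both occur. In each of the following cases $m=1$.

(i) Let $d>1$ divide $q-1$ and consider the curves $y^r-y=x^d$. For each non-trivial character $\chi$ of $\FF_q^\times$ whose order $d_\chi$ divides $d$, let $-\sqrt q\,\gamma_\chi$ be its Gauss sum. The Hasse-Davenport relation shows that
\[
\mu_a-\sum_\chi d_\chi^{-1}\sum_{\zeta^{d_\chi}=1}\delta_{\zeta\gamma_\chi^a}
\]
tends to zero. If $q=p$ and $d=3$, then $\gamma_\chi$ is not a root of unity.

(ii) For the curves $y^r-y=x+x^{-1}$, the equidistribution of Kloosterman sums \cite{KatzGKM} shows that $\mu_a$ tends to $(2-z^2-z^{-2})\,dz$.
\end{example}

\subsection{Abelian varieties}\label{av section}
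Let $X$ be a smooth, projective, geometrically connected curve over $\FF_q$ and $W$ a dense open subset of $X\times X$. Fix an abelian scheme $\pi:\mathcal{A}\to W$, a finite \'etale Galois cover $W'\to W$ and a complex character $\chi$ of its Galois group.

For all large $a$ the graph of $F^a$ meets $W$. Pulling back along $(1,F^a):X\to X\times X$ then gives an abelian variety $A_a$ and an Artin character $\chi_a$ over the function field $\FF_r(X)$. The basic example is an elliptic curve
\[
y^2=x^3+f(t,t^r)\,x+g(t,t^r).
\]

We assume that the Hasse-Weil-Artin $L$-series of $(A_a,\chi_a)$ over $\FF_r(X)$ is entire for all large $a$. This holds, for example, if $\chi$ is trivial and $A_a$ is a non-isotrivial elliptic curve. The series is then a finite product $\prod_i(1-z_ir^{1-s})$ with each $z_i$ in $\TT$, and we set $\mu_a:=r^{-1}\sum_i\delta_{z_i}$.

\begin{theorem}\label{abelian}
The sequence $(\mu_a)_a$ is of finite type. Moreover, for every $k\ne0$ the coefficient $\hat\mu_a(k)$ differs from a quasi-periodic function of $a$ by $O_k(r^{-1/2})$.
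\end{theorem}

\begin{corollary}\label{ranks}
Assume that $\chi$ is trivial. Then there is an integer $n\ge1$ such that, for every $k\ge1$, one has
\[
\rk A_a\bigl(\FF_{r^{nk}}(X)\bigr)=\rk A_a\bigl(\FF_{r^{n}}(X)\bigr)+o(r)
\]
as $a$ tends to infinity outside a set of density zero. The same holds for analytic ranks.
\end{corollary}

\begin{remark}\label{exact}
The ranks in Corollary \ref{ranks} can have order of magnitude $r$, as in \cite{Ulmer}. It is natural to ask whether the mass at each atom always comes from an exact zero of the corresponding multiplicity. This would give an asymptotic formula for the analytic rank of $A_a$. Our method does not decide this question.
\end{remark}

\subsection{The general result}\label{general section}
Let $X$ now be any quasi-projective scheme over $\FF_q$. Let $E$ be a number field and $\Sigma$ the set of its embeddings in $\CC$.

We suppose given, for each $\sigma$ in $\Sigma$, a constructible $\overline{\QQ}_\ell$-sheaf $\cG^\sigma$ on $X\times X$ that is mixed in the sense of \cite[1.2.2]{Deligne}. We assume that these sheaves are compatible: for each finite extension $\kappa$ of $\FF_q$ and each $z$ in $(X\times X)(\kappa)$ there is an element $t(\kappa,z)$ of $E$ such that, for every $\sigma$, the trace of Frobenius on the stalk of $\cG^\sigma$ at $z$ is $\sigma(t(\kappa,z))$. For $k\ge1$ we set
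\[
S^\sigma(k,a):=\sum_{x\in X(\FF_{r^k})}\sigma\bigl(t(\FF_{r^k},(x,F^ax))\bigr).
\]
By Grothendieck's trace formula, the $L$-function of $(1,F^a)^*\cG^\sigma$ over $\FF_r$ is a finite product
\begin{equation}\label{L}
L_a^\sigma(T):=\exp\Bigl(\sum_{k\ge1}S^\sigma(k,a)\frac{T^k}{k}\Bigr)=\prod_{\alpha\in\CC^\times}(1-\alpha T)^{n_a^\sigma(\alpha)}
\end{equation}
with integer exponents. By \cite[3.3.1]{Deligne}, each $\alpha$ that occurs is a Weil $r$-number, and we write $\wt(\alpha)$ for its weight.

We assume that there are integers $w$ and $m'\ge m\ge0$ and real numbers $M$ and $M'$ such that the following conditions hold for all $\sigma$ and all $a\ge a_0$.
\begin{itemize}
\item[(a)] $\sum_\alpha|n_a^\sigma(\alpha)|\le M'r^{m'}$.
\item[(b)] $\sum_{\wt(\alpha)=w}|n_a^\sigma(\alpha)|\le Mr^m$.
\item[(c)] The product of the factors in (\ref{L}) with $\wt(\alpha)>w$ is $\prod_i(1-\omega_{\sigma,i}^aT)^{e_{\sigma,i}}$, for finitely many Weil $q$-numbers $\omega_{\sigma,i}$ and integers $e_{\sigma,i}$ that do not depend on $a$.
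\end{itemize}
We then define
\[
\mu_a^\sigma:=r^{-m}\sum_{\wt(\alpha)=w}n_a^\sigma(\alpha)\,\delta_{\alpha r^{-w/2}}.
\]

To describe the error term, for each $k\ge1$ we set $Y_k:=X^{\ZZ/k}$. We write $p_i:Y_k\to X\times X$ for the map $y\mapsto(y_i,y_{i+1})$ and set
\[
\cK_k^\sigma:=\bigotimes_{i\in\ZZ/k}p_i^*\cG^\sigma,\qquad b_k^\sigma:=\sum_i\dim H^i_c(Y_k,\cK_k^\sigma).
\]

\begin{theorem}\label{general}
Assume conditions (a), (b) and (c), and fix $\sigma$ in $\Sigma$.
\begin{itemize}
\item[(i)] The sequence $(\mu_a^\sigma)_a$ is of finite type. The error term in (\ref{ft eq}) is at most $C(1+b^\sigma_{|k|})r^{-1/2}$, where $C$ is independent of $k$ and of $a\ge a_0$.
\item[(ii)] For every large $k$, either $\hat\mu_a^\sigma(k)=O_k(r^{-1/2})$ or $\limsup_a|\hat\mu_a^\sigma(k)|>0$. Which case occurs is an eventually periodic function of $k$.
\item[(iii)] If $m'=m$, then for every $k\ne0$ the coefficient $\hat\mu_a^\sigma(k)$ differs from a quasi-periodic function of $a$ by $O_k(r^{-1/2})$.
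\item[(iv)] Assume that $E=\QQ$. If $M<\sqrt2$, then in (i) each $\gamma_j$ can be taken to be a root of unity and each $u_j$ to be periodic. If $M<1$, then $J$ can be taken to be empty.
\end{itemize}
\end{theorem}

\begin{remark}
Let $f$ be a bihomogeneous form on $\mathbb{P}^N\times\mathbb{P}^N$ for which the hypersurface $f(x,x^r)=0$ is smooth for all large $a$. Its cohomology outside the middle degree is spanned by powers of the hyperplane class, and its middle Betti number is $O(r^N)$. Theorem \ref{general} therefore applies to it, with $w=N-1$ and $m=m'=N$.
\end{remark}

\section{Preliminary results}\label{prelim}

\subsection{Exponential polynomials}

\begin{lemma}\label{exp}
Let $f(a)=\sum_\lambda c(\lambda)\lambda^a$ be a finite sum over distinct non-zero complex numbers $\lambda$.
\begin{itemize}
\item[(i)] Assume that each $\lambda$ lies in $\TT$. Then, for every $\gamma$ in $\TT$, the Ces\`aro means of $f(a)\gamma^{-a}$ tend to $c(\gamma)$. Those of $|f(a)|^2$ tend to $\sum_\lambda|c(\lambda)|^2$.
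\item[(ii)] If $f(a)=O(R^a)$, then $c(\lambda)=0$ whenever $|\lambda|>R$. In particular, the values $f(a)$ for large $a$ determine the coefficients $c(\lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Claim (i) follows by summing geometric series. For (ii), let $R'$ be the largest value of $|\lambda|$ with $c(\lambda)\ne0$. If $R'>R$, then $\sum_{|\lambda|=R'}c(\lambda)(\lambda/R')^a$ tends to zero, and this contradicts (i).
\end{proof}

\subsection{A result in harmonic analysis}
The \emph{coset ring} of a discrete abelian group $\Lambda$ is the Boolean algebra of subsets generated by the cosets of its subgroups. A function on $\Lambda$ is a \emph{Fourier-Stieltjes transform} if it has the form $x\mapsto\int\epsilon(x)\,d\rho(\epsilon)$ for a finite complex measure $\rho$ on the compact dual group $\hat\Lambda$. Such functions form an algebra under pointwise multiplication.

We use two classical results.
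\begin{itemize}
\item (Cohen \cite{Cohen}; see also \cite[Th. 3.1.3]{Rudin}.) If the indicator function of a subset of $\Lambda$ is a Fourier-Stieltjes transform, then the subset belongs to the coset ring.
\item (Neumann \cite{Neumann}.) A group is never the union of finitely many cosets of subgroups of infinite index.
\end{itemize}

From now on we take $\Lambda:=\ZZ\times D$ and identify $D$ with $\{0\}\times D$. The \emph{fibres} of a subset of $\Lambda$ are its intersections with the sets $\{k\}\times D$. A \emph{line} is a coset of a cyclic subgroup generated by an element $(n,\delta)$ with $n\ge1$.

\begin{lemma}\label{lines}
Let $B$ be a member of the coset ring of $\Lambda$ whose fibres are all finite. Then $B$ differs by a finite set from a finite union of lines.
\end{lemma}

\begin{proof}
The set $B$ is a finite union of sets $C\setminus(C_1\cup\dots\cup C_t)$, where $C$ is a coset of a subgroup $H$ and each $C_i\subseteq C$ is a coset of a subgroup $H_i$ of $H$. It is enough to treat one such set.

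We may assume that each $H_i$ has infinite index in $H$. Indeed, let $H'$ be the intersection of $H$ with all of the $H_i$ that have finite index. We split $C$ into its finitely many $H'$-cosets and discard those that lie in a coset $C_i$ of finite index. The remaining $H'$-cosets meet only cosets $C_i$ of infinite index.

We claim that $H_0:=H\cap D$ is finite. Suppose that it is not, and call $i$ \emph{exceptional} if $H_i\cap D$ has finite index in $H_0$. If $i$ is exceptional, then the image of $H_i$ in $\ZZ$ has infinite index in the image of $H$. So the first image is zero and the second is not. In this case $C_i$ lies in a single fibre, whilst $C$ has infinitely many non-empty fibres.

Whether or not there are exceptional indices, $C$ therefore has a non-empty fibre $C'$ that meets no exceptional $C_i$. Now $C'$ is a coset of the infinite group $H_0$, and it is covered by the finitely many points of $B\cap C'$ and the sets $C_i\cap C'$ with $i$ not exceptional. Each of these is empty or is a coset of a subgroup of infinite index in $H_0$. This contradicts Neumann's theorem and proves the claim.

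It follows that $H$ is either finite or contains a subgroup $\langle(n,\delta)\rangle$ of finite index with $n\ge1$. Hence $C$ is finite or is a finite union of lines. Each $H_i$, being of infinite index in $H$, is finite. This proves the lemma.
\end{proof}

\begin{proposition}\label{harmonic}
Let $\phi$ be a Fourier-Stieltjes transform on $\Lambda$ that takes finitely many values and whose support has finite fibres.
\begin{itemize}
\item[(i)] There are data $k_0,J,\zeta_j,\gamma_j,u_j$ as in Definition \ref{ft} such that, for all $a$ and all $k$ with $|k|>k_0$, one has
\[
\sum_{\gamma\in D}\phi(k,\gamma)\gamma^a=\sum_{j\in J}u_j(a)(\zeta_j\gamma_j^a)^k .
\]
\item[(ii)] The image in $\ZZ$ of the support of $\phi$ differs by a finite set from a finite union of residue classes.
\item[(iii)] If the support of $\phi$ lies in $\ZZ\times\{\pm1\}$, then each $\gamma_j$ can be taken to be a root of unity and each $u_j$ to be periodic.
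\end{itemize}
\end{proposition}

\begin{proof}
Let $v$ be a non-zero value of $\phi$. By Lagrange interpolation, the indicator function of $\phi^{-1}(v)$ is a polynomial in $\phi$, and so is a Fourier-Stieltjes transform. Cohen's theorem and Lemma \ref{lines} then show that $\phi^{-1}(v)$ differs by a finite set from a finite union of lines. This proves (ii).

An intersection of finitely many lines is empty, a point or a line. By inclusion and exclusion, $\phi$ is therefore the sum of a function of finite support and a linear combination of indicator functions of lines. Each of these lines lies in the support of $\phi$, apart from finitely many points.

We choose $k_0$ so that the function of finite support vanishes for $|k|>k_0$. It then suffices to prove the formula in (i) for the indicator function of a line
\[
\{(b+in,\beta\delta^i):i\in\ZZ\}.
\]
Choose $\gamma$ in $D$ with $\gamma^n=\delta$. The left-hand side of the formula equals $\beta^a\gamma^{a(k-b)}$ if $k\equiv b$ modulo $n$, and is zero otherwise. It is therefore equal to
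\[
\sum_{\zeta^n=1}\bigl(n^{-1}\zeta^{-b}(\beta\gamma^{-b})^a\bigr)\,(\zeta\gamma^a)^k,
\]
which has the required form. In the situation of (iii), both $\beta$ and $\delta$ lie in $\{\pm1\}$, and so the same formula proves (iii).
\end{proof}

\section{Cyclic products and leading coefficients}\label{cyclic}

In this section we use the notation and hypotheses of \S\ref{general section}.

\subsection{The trace formula}

\begin{proposition}\label{trace}
For each $k\ge1$ and each $\sigma$ there is an expression
\[
S^\sigma(k,a)=\sum_\lambda d^\sigma(k,\lambda)\lambda^a\qquad(a\ge1)
\]
in which $\lambda$ runs over a finite set of Weil $q$-numbers, each $d^\sigma(k,\lambda)$ is an algebraic integer and $\sum_\lambda|d^\sigma(k,\lambda)|\le b_k^\sigma$.
\end{proposition}

\begin{proof}
We omit $\sigma$ from the notation. Let $\theta$ be the automorphism of $Y_k$ given by $\theta(y)_i=y_{i-1}$. Since $p_i\circ\theta=p_{i-1}$, permuting the tensor factors makes $\cK_k$ equivariant for the resulting action of $\ZZ/k$. This structure is defined over $\FF_q$.

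As $Y_k$ is quasi-projective, $\theta F^a$ is the Frobenius endomorphism of a twisted form of $Y_k$ over $\FF_r$, and $\cK_k$ descends to this form (compare \cite[\S3]{DL}). Grothendieck's trace formula for the twisted form gives
\begin{equation}\label{twisted}
\sum_i(-1)^i\tr\bigl((\theta F^a)^*\mid H^i_c(Y_k,\cK_k)\bigr)=\sum_{\theta F^ay=y}\tr\bigl((\theta F^a)^*\mid\cK_{k,y}\bigr).
\end{equation}

A point $y$ is fixed if and only if $y_i=F^ay_{i-1}$ for all $i$. The fixed points are thus the points $(F^{ai}x)_i$ with $x$ in $X(\FF_{r^k})$. For such a point we set $z:=(x,F^ax)$ and write $V_i$ for the stalk of $\cG$ at $F^{ai}z$. Then $\cK_{k,y}=V_0\otimes\dots\otimes V_{k-1}$.

The Frobenius correspondence of $\cG$ gives maps $h_i:V_{i+1}\to V_i$, and the endomorphism of $\cK_{k,y}$ in (\ref{twisted}) is
\[
v_0\otimes v_1\otimes\dots\otimes v_{k-1}\mapsto h_0v_1\otimes h_1v_2\otimes\dots\otimes h_{k-1}v_0 .
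\]
Computing in bases, one finds that its trace is that of $h_0h_1\cdots h_{k-1}$ on $V_0$. This composite is the Frobenius element of the $\FF_{r^k}$-point $z$. Hence the right-hand side of (\ref{twisted}) is $S(k,a)$.

On the left-hand side, $\theta^*$ commutes with $F^*$ and so preserves each generalised eigenspace $H^i_\lambda$ of $F^*$. The trace of $(\theta F^a)^*$ on $H^i_\lambda$ is $\lambda^a\tr(\theta^*\mid H^i_\lambda)$. We may therefore take
\[
d(k,\lambda):=\sum_i(-1)^i\tr(\theta^*\mid H^i_\lambda),
\]
which is a sum of $\sum_i\dim H^i_\lambda$ roots of unity. Finally, $\cK_k$ is mixed, and so each $\lambda$ is a Weil $q$-number by \cite[3.3.1]{Deligne}.
\end{proof}

\subsection{Leading coefficients}
We set $k_1:=2(m'-m)$ and
\[
T^\sigma(k,a):=\sum_{\wt(\alpha)\le w}n_a^\sigma(\alpha)\alpha^k .
\]
By (\ref{L}) and condition (c), one has $T^\sigma(k,a)=-S^\sigma(k,a)-\sum_ie_{\sigma,i}\omega_{\sigma,i}^{ak}$ for $a\ge a_0$. Proposition \ref{trace} therefore gives an expression
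\begin{equation}\label{T}
T^\sigma(k,a)=\sum_\lambda c^\sigma(k,\lambda)\lambda^a\qquad(a\ge a_0).
\end{equation}
Here each $\lambda$ is a Weil $q$-number, each $c^\sigma(k,\lambda)$ is an algebraic integer and
\begin{equation}\label{l1}
\sum_\lambda|c^\sigma(k,\lambda)|\le b_k^\sigma+\sum_i|e_{\sigma,i}|.
\end{equation}

We define a function $\phi^\sigma$ on $\Lambda$ by
\[
\phi^\sigma(k,\gamma):=\begin{cases}
c^\sigma(k,q^{m+kw/2}\gamma), &\text{if }k>k_1,\\
0, &\text{if }|k|\le k_1,\\
\overline{\phi^\sigma(-k,\gamma^{-1})}, &\text{if }k<-k_1 .
\end{cases}
\]
Its support has finite fibres.

\begin{lemma}\label{leading}
There is a constant $C$ such that, whenever $|k|>k_1$ and $a\ge a_0$, one has
\[
\Bigl|\hat\mu_a^\sigma(k)-\sum_{\gamma\in D}\phi^\sigma(k,\gamma)\gamma^a\Bigr|\le C(1+b_{|k|}^\sigma)\,r^{-1/2}.
\]
In addition, $\sum_\gamma|\phi^\sigma(k,\gamma)|^2\le M^2$.
\end{lemma}

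\begin{proof}
Since $\mu_a^\sigma$ is real, we may assume that $k>k_1$. By condition (a), the terms of weight less than $w$ contribute at most $M'r^{m'+k(w-1)/2}$ to $T^\sigma(k,a)$. Hence
\begin{equation}\label{low}
\bigl|r^{-m-kw/2}T^\sigma(k,a)-\hat\mu_a^\sigma(k)\bigr|\le M'r^{m'-m-k/2}\le M'r^{-1/2}.
\end{equation}

Condition (b) gives $|\hat\mu_a^\sigma(k)|\le M$, and so $T^\sigma(k,a)=O(r^{m+kw/2})$. By Lemma \ref{exp}(ii), every $\lambda$ that occurs in (\ref{T}) with a non-zero coefficient has weight at most $2m+kw$.

After division by $r^{m+kw/2}$, the terms of (\ref{T}) of weight $2m+kw$ sum to $\sum_\gamma\phi^\sigma(k,\gamma)\gamma^a$. Every other term has absolute value at most $|c^\sigma(k,\lambda)|r^{-1/2}$. The first claim now follows from (\ref{l1}) and (\ref{low}).

It implies that $\limsup_a|\sum_\gamma\phi^\sigma(k,\gamma)\gamma^a|\le M$, and so the second claim follows from Lemma \ref{exp}(i).
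\end{proof}

The next result is the main point of the argument.

\begin{proposition}\label{finite}
Each function $\phi^\sigma$ takes only finitely many values. If $E=\QQ$ and $M<\sqrt2$, then its support lies in $\ZZ\times\{\pm1\}$. If $E=\QQ$ and $M<1$, then it vanishes.
\end{proposition}

\begin{proof}
Let $\tau$ be an automorphism of $\CC$. By compatibility, $\tau$ sends $L_a^\sigma(T)$ to $L_a^{\tau\sigma}(T)$. Since $\tau$ preserves weights, it sends $T^\sigma(k,a)$ to $T^{\tau\sigma}(k,a)$. The uniqueness statement in Lemma \ref{exp}(ii) then gives
\begin{equation}\label{galois}
\tau\bigl(c^\sigma(k,\lambda)\bigr)=c^{\tau\sigma}(k,\tau\lambda).
\end{equation}

Fix $k>k_1$. Let $I_k$ be the finite set of pairs $(\sigma,\lambda)$ for which $\lambda$ has weight $2m+kw$ and $c^\sigma(k,\lambda)\ne0$, and set
\[
Q_k(Y):=\prod_{(\sigma,\lambda)\in I_k}\bigl(Y-c^\sigma(k,\lambda)\bigr).
\]
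By (\ref{galois}), every $\tau$ permutes $I_k$ and fixes $Q_k$. The roots of $Q_k$ are non-zero algebraic integers. So $Q_k$ belongs to $\ZZ[Y]$ and $|Q_k(0)|\ge1$.

The inequality between arithmetic and geometric means now combines with Lemma \ref{leading} to give
\begin{equation}\label{count}
|I_k|\le\sum_{(\sigma,\lambda)\in I_k}|c^\sigma(k,\lambda)|^2\le[E:\QQ]\,M^2 .
\end{equation}
Lemma \ref{leading} also shows that every root of $Q_k$ has absolute value at most $M$. There are only finitely many monic polynomials in $\ZZ[Y]$ with bounded degree and bounded roots. Since the bounds do not depend on $k$, this proves the first claim.

Now let $E=\QQ$. If $M<1$, then (\ref{count}) shows that $I_k$ is empty. If $M<\sqrt2$, then $I_k$ has at most one element. The corresponding number $\lambda$ is fixed by every $\tau$ and so is rational. Hence $q^{-m-kw/2}\lambda$ is a real number of absolute value one, as required.
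\end{proof}

\begin{proposition}\label{FS}
Each function $\phi^\sigma$ is a Fourier-Stieltjes transform on $\Lambda$.
\end{proposition}

\begin{proof}
We omit $\sigma$ and set
\[
\mu_a':=\mu_a-\sum_{|k|\le k_1}\hat\mu_a(k)z^{-k}\,dz .
\]
This measure has total variation at most $(2k_1+2)M$. Its $k$-th Fourier coefficient is zero if $|k|\le k_1$, and is $\hat\mu_a(k)$ otherwise.

Let $\epsilon_a:\TT\to\hat\Lambda$ be the continuous map that sends $z$ to the character $(k,\gamma)\mapsto z^k\gamma^{-a}$. The measures
\[
\rho_A:=A^{-1}\sum_{a_0\le a<a_0+A}(\epsilon_a)_*\mu_a'\qquad(A\ge1)
\]
on the compact group $\hat\Lambda$ have bounded total variation. They therefore have a weak-$*$ cluster point $\rho$.

The value of the transform of $\rho_A$ at $(k,\gamma)$ is the Ces\`aro mean of $\hat\mu_a'(k)\gamma^{-a}$. By Lemmas \ref{leading} and \ref{exp}(i), this tends to $\phi(k,\gamma)$. Hence $\phi$ is the transform of $\rho$.
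\end{proof}

\section{Proofs of the main results}\label{proofs}

\subsection{The proof of Theorem \ref{general}}
By Propositions \ref{finite} and \ref{FS}, the function $\phi^\sigma$ satisfies the hypotheses of Proposition \ref{harmonic}. We may take $k_0\ge k_1$ in that result. Claim (i) then follows from Proposition \ref{harmonic}(i) and Lemma \ref{leading}.

Let $k>k_1$. If $\phi^\sigma(k,\cdot)$ vanishes, then Lemma \ref{leading} gives $\hat\mu^\sigma_a(k)=O_k(r^{-1/2})$. If it does not, then Lemmas \ref{leading} and \ref{exp}(i) give $\limsup_a|\hat\mu^\sigma_a(k)|>0$. Claim (ii) thus follows from Proposition \ref{harmonic}(ii).

If $m'=m$, then $k_1=0$, and so claim (iii) is contained in Lemma \ref{leading}. Claim (iv) follows from Propositions \ref{finite} and \ref{harmonic}(iii). \qed

\subsection{The proofs of Theorem \ref{curves} and Corollary \ref{weil}}
We use the following bound of Katz \cite{KatzBetti}. If a closed subscheme of $\mathbb{A}^N$ is defined by $s$ polynomials of degree at most $d$, then the sum of its compactly supported $\ell$-adic Betti numbers is at most
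\begin{equation}\label{katz}
6\cdot2^s(sd+3)^{N+1}.
\end{equation}

We take $X=\mathbb{A}^N$ and $E=\QQ$. Let $\cG$ be the constant sheaf on the zero locus of $f_1,\dots,f_s$ in $X\times X$. Then $L_a(T)$ is the zeta function of $C_a$ over $\FF_r$.

This differs from the zeta function of $\widetilde C_a$ by finitely many Euler factors, each of weight zero. So its part of weight one is $\prod_i(1-\alpha_iT)$ and its part of higher weight is $(1-q^aT)^{-1}$. Conditions (b) and (c) therefore hold with $w=1$ and any $M>\limsup2g_a/r^m$. Condition (a) follows from (\ref{katz}), since the equations of $C_a$ have degree $O(r)$.

Theorem \ref{general}(i) and (iv) now show that $(\mu_a)_a$ is of finite type and prove claims (ii) and (iii) of Theorem \ref{curves}. Since $\Delta(k,a)=-r^{m+k/2}\hat\mu_a(k)$, Corollary \ref{weil} follows from Theorem \ref{general}(ii).

It remains to prove Theorem \ref{curves}(i). The sheaf $\cK_k$ is the constant sheaf on a closed subscheme of $\mathbb{A}^{Nk}$ that is defined by $sk$ polynomials of bounded degree. Hence (\ref{katz}) gives $b_k\le(2k)^{C_1k}$ for a constant $C_1$. By Theorem \ref{general}(i) and the definition of $\nu_a$, it follows that
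\[
\hat\mu_a(k)-\hat\nu_a(k)=O\bigl((2K)^{C_1K}r^{-1/2}\bigr)\qquad\text{for } |k|\le K,
\]
uniformly in $K\ge1$.

By Jackson's theorem there is a trigonometric polynomial of degree at most $K$ that differs from $h$ by $O_h(1/K)$. Its coefficients are $O_h(1)$, and the measures $\mu_a-\nu_a$ have bounded total variation. Hence
\[
\int h\,d(\mu_a-\nu_a)=O_h\bigl(K^{-1}+K(2K)^{C_1K}q^{-a/2}\bigr).
\]
Taking $K=\lfloor\varepsilon a/\log a\rfloor$ for a sufficiently small constant $\varepsilon>0$ gives the claimed estimate. \qed

\subsection{The proof of Theorem \ref{abelian}}
The $L$-series in the statement do not change if we shrink $W$. We may therefore assume that $W$ is affine. We may also assume that there is a finite \'etale cover $W''\to W$ which trivialises both $W'$ and $\mathcal{A}[\ell]$ and which is defined by a monic polynomial $P$ over $\mathcal{O}(W)$, of degree $e$ say.

We take $E:=\QQ(\chi)$. Let $\cG^\sigma$ be the extension by zero of $R^1\pi_*\overline{\QQ}_\ell\otimes V_{\sigma\chi}$, where $V_{\sigma\chi}$ is the lisse sheaf on $W$ attached to $\sigma\circ\chi$. These sheaves are pointwise pure of weight one and are compatible.

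We write $U_a\subset X$ for the preimage of $W$ under $(1,F^a)$. We write $\cF_a^\sigma$ for the pull back of $\cG^\sigma$ to $U_a$, and $U_a''$ for the pull back of $W''$.

\begin{lemma}\label{betti}
The dimension of $H^1_c(U_a,\cF_a^\sigma)$ is $O(r)$.
\end{lemma}

\begin{proof}
Let $H$ be an ample divisor on $X$. The ample divisor $H\times X+X\times H$ meets the graph of $F^a$ in degree $(1+r)\deg H$. So any fixed divisor on $X\times X$ meets the graph in degree $O(r)$. It follows that $X\setminus U_a$ has $O(r)$ geometric points. It also follows that the poles of the coefficients of the pull back of $P$ are bounded by an effective divisor $B_a$ of degree $O(r)$.

If $z$ is a root of this polynomial and $b$ is a local equation for $B_a$, then $bz$ is integral. The discriminant of the polynomial is a non-zero function, and so its divisor has degree zero. Hence the discriminant of the normalisation of $X$ in $U_a''$ has degree at most $e(e-1)\deg B_a$. By the Riemann-Hurwitz formula, the dimension of $H^1_c(U_a'',\FF_\ell)$ is therefore $O(r)$.

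On $U_a''$ the sheaf $V_{\sigma\chi}$ is constant, and so is the reduction modulo $\ell$ of $R^1\pi_*\ZZ_\ell$. The dimension of $H^1_c(U_a'',\cF_a^\sigma)$ is thus at most $\rk(\cF_a^\sigma)\cdot\dim H^1_c(U_a'',\FF_\ell)$. Since $H^1_c(U_a,\cF_a^\sigma)$ is a direct summand of $H^1_c(U_a'',\cF_a^\sigma)$, the lemma follows.
\end{proof}

Let $j$ denote the inclusion of $U_a$ in $X$. The complete $L$-series of $\cF_a^\sigma$ is the alternating product of the characteristic polynomials of Frobenius on the spaces $H^i(X,j_*\cF_a^\sigma)$. By \cite[3.2.3]{Deligne}, the $i$-th space is pure of weight $i+1$.

By assumption the series is entire for one $\sigma$, and hence, by conjugation, for all $\sigma$. So the spaces with $i=0$ and $i=2$ vanish. The series differs from $L_a^\sigma(r^{-s})$ by the Euler factors at the points of $X\setminus U_a$, and these have weight at most one by \cite[1.8.1]{Deligne}.

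Thus $L_a^\sigma(T)$ has no factor of weight greater than two, and its part of weight two is the complete $L$-series. By Lemma \ref{betti}, conditions (a), (b) and (c) hold with $w=2$ and $m=m'=1$. The result now follows from Theorem \ref{general}(i) and (iii). \qed

\subsection{The proof of Corollary \ref{ranks}}
Fix data as in Definition \ref{ft} for the sequence in Theorem \ref{abelian}. Choose $n$ so that $\zeta_j^n=1$ for every $j$, and $\gamma_j^n=1$ for every $j$ for which $\gamma_j$ is a root of unity.

Fix $k$, and let $\Xi$ be the finite set of complex numbers $\xi$ with $\xi^{nk}=1$ and $\xi^n\ne1$. The difference between the analytic ranks of $A_a$ over $\FF_{r^{nk}}(X)$ and over $\FF_{r^n}(X)$ is $r\,\mu_a(\Xi)$.

The difference between the Mordell-Weil ranks is at most this number. Indeed, the Kummer map and a polarisation embed $\QQ_\ell\otimes A_a(\FF_{r^{nk}}(X))$ in $H^1(X,j_*\cF_a)(1)$, compatibly with Frobenius (see \cite{Tate}). The eigenvalues of Frobenius on the latter space are the numbers $z_i$.

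It is therefore enough to show that $\mu_a(\Xi)$ tends to zero outside a set of density zero. If $\gamma_j$ is a root of unity, then $\zeta_j\gamma_j^a$ is an $n$-th root of unity, and so its distance from $\Xi$ is bounded away from zero. If $\gamma_j$ is not a root of unity, then the points $\zeta_j\gamma_j^a$ are equidistributed in $\TT$.

For small $\varepsilon>0$, the set of $a$ for which some atom lies within $\varepsilon$ of $\Xi$ thus has upper density $O(\varepsilon)$. Outside this set $\mu_a(\Xi)$ tends to zero, by Lemma \ref{meaning}(iii). Since $\varepsilon$ is arbitrary, the Ces\`aro means of the bounded non-negative sequence $\mu_a(\Xi)$ tend to zero. The sequence therefore tends to zero outside a set of density zero, as required. \qed

\end{document}
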